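\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newcommand\E{\mathbb E}
\newcommand\Prob{\mathbb P}
\newcommand\R{\mathbb R}
\newcommand\Normal{\mathcal N}
\newcommand\eps{\varepsilon}
\newcommand\dto{\overset{d}{\to}}
\newcommand\one{\mathbf 1}
\newcommand\bra[1]{\langle #1\rangle}
\newcommand\dettwo{{\det}_2}
\DeclareMathOperator{\Image}{Im}
\DeclareMathOperator{\Real}{Re}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{Gaussian beta ensembles down to the collapse threshold:\\ fluctuations and bulk statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Gaussian beta ensemble of $n$ points exists precisely for $\beta>-2/n$. For all sequences in this range with $n\beta$ bounded, we determine when the two limit theorems of the high temperature regime hold. With $\kappa=n(1+n\beta/2)$, the answers are: (1) all polynomial linear statistics are asymptotically Gaussian if and only if $\kappa\to\infty$; (2) the bulk statistics are asymptotically Poisson if and only if $\kappa\to\infty$ at an energy $E\ne0$, and if and only if $\kappa/\sqrt n\to\infty$ at $E=0$. At both thresholds the limits are explicit Cox processes.
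\end{abstract}

\section{Introduction}
\subsection{Background}
For $n\ge2$, the Gaussian beta ensemble (G$\beta$E) is the random vector $\lambda=(\lambda_1,\dots,\lambda_n)$ with density
\begin{equation}\label{GbE}
p_n(\lambda)=\frac1{Z_n}\prod_{i<j}|\lambda_i-\lambda_j|^\beta\prod_{j}e^{-\lambda_j^2/2}.
\end{equation}
The normalizing integral is finite if and only if $\beta>-2/n$, and throughout this range it is given by Mehta's formula (see \cite{FW})
\begin{equation}\label{Mehta}
Z_n=(2\pi)^{n/2}\prod_{j=1}^n\frac{\Gamma(1+j\beta/2)}{\Gamma(1+\beta/2)}.
\end{equation}
For $\beta>0$ the points repel each other and are the eigenvalues of a random Jacobi matrix \cite{DE}. For $\beta<0$ they attract each other and that matrix model is unavailable. As $\beta\downarrow-2/n$ they collapse to one point.

In the high temperature regime $n\beta=2\alpha\ge0$, the limiting density was found in \cite{ABG,DS}, and Benaych-Georges and P\'ech\'e \cite{BP} showed that the local statistics are Poisson. Nakano and Trinh \cite{NT18} used the matrix model to prove two theorems. One is a central limit theorem (CLT) for $C^1$ test functions whose derivative has polynomial growth. The other is Poisson convergence with intensity equal to the limiting density. Later work treats general potentials, for Poisson statistics \cite{NT20,Lam} and for the CLT \cite{HL,DM}, as well as fluctuations when $n\beta\to\infty$ \cite{DLP}. These results are for repulsive interactions.

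On the attractive side, the mean field limit is the one-dimensional Keller--Segel model, whose critical profile is the Cauchy density \cite{CC}. Stability and propagation of chaos on the torus are studied in \cite{CRS}. Closest to the present work, Delgadino, Gvalani and Rosenzweig \cite{DGR} show that the partition function relative to a product measure is asymptotically given by a Carleman--Fredholm determinant, and they deduce a CLT. They treat repulsive gases and sufficiently weak attraction; see also \cite{Gro}. A sharp bound for the partition function of the periodic attractive gas is given in \cite{DRG}, and collapse of two-dimensional gases at fixed $n$ is analysed in \cite{AS}. We know of no earlier limit theorem for the points when the coupling tends to its critical value as $n\to\infty$.

Our purpose is to extend the two theorems of \cite{NT18} to every sequence $\beta_n>-2/n$ with $n\beta_n$ bounded for which they remain true, and to describe what happens at the boundary of this set.

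\subsection{Notations}
Throughout, $\beta=\beta_n>-2/n$ and
\[
\alpha=\alpha_n=\frac{n\beta}2,\qquad \eps=\eps_n=1+\alpha_n,\qquad \kappa=\kappa_n=n\eps_n .
\]
We write $L_n=n^{-1}\sum_j\delta_{\lambda_j}$ and $\bra{\mu,f}=\int f\,d\mu$, and we identify a density with its measure. The variables $G\sim\Normal(0,1)$ and $Y_t\sim\mathrm{Gamma}(t,1)$ are independent. Euler's constant is $\gamma$. A Cox process is a Poisson process with a random intensity.

The interaction in \eqref{GbE} is translation invariant and homogeneous. Hence, by polar coordinates, $\bar\lambda=n^{-1}\sum_j\lambda_j$ is independent of $(\lambda_j-\bar\lambda)_j$, and
\begin{equation}\label{radial}
\bar\lambda\overset d=G/\sqrt n,\qquad \sum_j(\lambda_j-\bar\lambda)^2\overset d=2Y_{(n-1)\eps/2}.
\end{equation}

Using the principal branch, put
\[
F_\alpha(z)=\frac1{\sqrt{2\pi}}\int_{\R-i}(z-t)^{-\alpha}e^{-t^2/2}dt\quad(\Image z>-1),\qquad
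\rho_\alpha(x)=\frac{e^{-x^2/2}}{\sqrt{2\pi}\,\Gamma(1+\alpha)|F_\alpha(x)|^2}.
\]
For $\alpha>-1$, $\rho_\alpha$ is the probability density of the associated Hermite polynomials \cite{AW,BBLS}. For $\alpha\ge0$ it is the density $\bar\mu_\alpha$ of \cite{NT18}. Let
\[
U_\alpha(x)=\int\log|x-y|\,\rho_\alpha(y)dy,\quad I_\alpha=\bra{\rho_\alpha,U_\alpha},\quad
g_\alpha(x,y)=\log|x-y|-U_\alpha(x)-U_\alpha(y)+I_\alpha,
\]
and let $K_\alpha$ be the Hilbert--Schmidt operator on $L^2(\rho_\alpha)$ with kernel $2\alpha g_\alpha$. Finally, set
\[
\Lambda(dx)=\frac{e^{-x^2/2}}{\sqrt{2\pi}\,x^2}\,dx .
\]

\subsection{Results}
We begin with the fluctuations of linear statistics.

\begin{theorem}\label{CLT}
\begin{itemize}
\item[\rm(i)] Let $\alpha_n\to a\in(-1,\infty)$. Then $1-K_a$ is positive and invertible. Let $f\in L^2(\rho_{a'})$, where $\alpha_n\le a'$ for all large $n$, and put $f_0=f-\bra{\rho_a,f}$. Then
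\[
\sqrt n\,\bra{L_n-\rho_{\alpha_n},f}\dto\Normal\big(0,(f_0,(1-K_a)^{-1}f_0)_{L^2(\rho_a)}\big).
\]
If $\alpha_n\equiv a$, the condition $f\in L^2(\rho_a)$ is also necessary for $\sqrt n\bra{L_n,f}$ to be tight after centring.
\item[\rm(ii)] Let $\alpha_n\to-1$ and $\kappa_n\to\infty$. If $f$ is a Borel function with $|f(x)|\le Cx^2(1+|x|)^C$, then
\[
\frac n{\sqrt{\kappa_n}}\bra{L_n-\rho_{\alpha_n},f}\dto\Normal\big(0,\bra{\Lambda,f^2}+\bra{\Lambda,f}^2\big).
\]
\item[\rm(iii)] If $\kappa_n\not\to\infty$, no centring and scaling of $\bra{L_n,x^2}$ has a nondegenerate Gaussian limit.
\end{itemize}
\end{theorem}

A $C^2$ function of polynomial growth is the sum of an affine function and a function as in (ii). Also, $\sum_j\lambda_j$ is exactly $\Normal(0,n)$, and $\kappa_n=o(n)$ in (ii). So, for bounded $\alpha_n$, all nonconstant polynomial statistics are asymptotically Gaussian if and only if $\kappa_n\to\infty$. Note that we centre at $\rho_{\alpha_n}$ rather than at the mean.

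For the bulk statistics, fix $E\in\R$ and normalize the expected density to one:
\[
\xi_n=\sum_{j=1}^n\delta_{n\rho_{\alpha_n}(E)(\lambda_j-E)}.
\]

\begin{theorem}\label{Poisson}
Assume that $\sup_n\alpha_n<\infty$. The process $\xi_n$ converges weakly to the Poisson process of intensity one if and only if
\[
\kappa_n\to\infty\quad(\text{when }E\ne0),\qquad \kappa_n/\sqrt n\to\infty\quad(\text{when }E=0).
\]
In that case the convergence holds in total variation on every bounded interval.
\end{theorem}

The reason for the two thresholds is as follows. When $\alpha_n$ is close to $-1$, almost all points form a Cauchy cluster whose width is of order $\eps$, and about $\kappa$ points stay outside it. The centre of the cluster is close to $G/\sqrt n$, and its width is multiplied by the random factor $Y_\kappa/\kappa$. The fluctuation of the width matters when $\kappa$ is bounded, and that of the centre matters at $E=0$ when $\eps=O(n^{-1/2})$.

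\begin{theorem}\label{Cox}
Let $\alpha_n\to-1$, at any rate.
\begin{itemize}
\item[\rm(i)] For every $\delta>0$, the restrictions to $\{|x|>\delta\}$ of $\sum_j\delta_{\lambda_j}$ and of the Cox process with intensity $(Y_{\kappa_n}/\kappa_n)\,n\rho_{\alpha_n}(x)dx$ are at total variation distance $o(1)$.
\item[\rm(ii)] If $E=0$ and $\kappa_n/\sqrt n\to t\in(0,\infty)$, then $\xi_n$ converges weakly to the Cox process with intensity $\big(1+2G^2/(\pi t^2)\big)^{-1}dx$. If $\kappa_n/\sqrt n\to0$, it converges to the empty process.
\end{itemize}
\end{theorem}

In the window where $\kappa_n$ is of order one, the limit takes the same form for a wide class of potentials. Let $\mathcal C_w$ denote the centred Cauchy law of scale $w$.

\begin{theorem}\label{window}
Replace $\lambda_j^2/2$ in \eqref{GbE} by $V(\lambda_j)$, where $V$ is continuous, $\inf_{x\ne0}V(x)/x^2>0$, and $V(x)\sim vx^2/2$ as $x\to0$. Put $b_V=\int(1-e^{-V(x)})x^{-2}dx$, and let $\hat\lambda$ be a median of the points. If $\kappa_n\to\kappa_*\in(0,\infty)$, then
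\[
\Big(\sqrt n\,\hat\lambda,\ \frac1n\sum_j\delta_{n(\lambda_j-\hat\lambda)},\ \sum_j\lambda_j^2\delta_{\lambda_j}\Big)
\dto\Big(\frac G{\sqrt v},\ \mathcal C_{\pi Y_{\kappa_*}/b_V},\ \frac{G^2}v\delta_0+x^2\Pi(dx)\Big).
\]
Here finite measures carry the weak topology and, given $(G,Y_{\kappa_*})$, the process $\Pi$ is Poisson with intensity $Y_{\kappa_*}b_V^{-1}x^{-2}e^{-V(x)}dx$.
\end{theorem}

In particular, the number of points outside the cluster in a given region is asymptotically negative binomial. We do not treat $n\beta\to\infty$, nor general potentials outside this window.

The proofs compare \eqref{GbE} with a product measure, or with a two-parameter mixture of product measures. We compute the limit in law of the likelihood ratio, and Mehta's formula shows that this limit has mean one. As in Le Cam's first lemma \cite[Chapter~6]{vdV}, this gives uniform integrability, with no a priori estimate near the threshold. The use of quadratic likelihood ratios for mean field fluctuations goes back to \cite{BB}. For $a\ge0$ and small $|a|$, the comparison behind Theorem~\ref{CLT}(i) is essentially that of \cite{DGR}. What is new is the remaining range of $a$, the closed form of the determinant, and the whole regime $\alpha_n\to-1$.

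Section~2 sets up the change of measure in a general setting. Section~3 studies $\rho_\alpha$ and the normalizing constant. The theorems are proved in Section~4, and Appendix~A contains an exponential moment bound.

\section{Change of measure}
Let $\omega_1,\omega_2,\dots$ be independent and uniform on $(0,1)$. For $h\in L^2(0,1)$ put
\[
X_n(h)=n^{-1/2}\sum_{j\le n}\Big(h(\omega_j)-\int h\Big),
\]
and let $X$ be the centred Gaussian process with the same covariance. A symmetric kernel $k\in L^2((0,1)^2)$ is called canonical if its integral in each variable vanishes. For such a kernel, with spectral decomposition $k=\sum_l\tau_l\,e_l\otimes e_l$, put
\[
S_n(k)=\frac1n\sum_{i<j\le n}k(\omega_i,\omega_j),\qquad S(k)=\frac12\sum_l\tau_l\big(X(e_l)^2-1\big).
\]
Then $\E S_n(k)^2\le\|k\|_2^2/2$. If all $\tau_l<1$, then $\E e^{S(k)}=\dettwo(1-k)^{-1/2}$, where $\dettwo(1-k)=\prod_l(1-\tau_l)e^{\tau_l}$. Otherwise $\E e^{S(k)}=\infty$.

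We consider two conditions on nonnegative variables $R_n=R_n(\omega_1,\dots,\omega_n)$.
\begin{itemize}
\item[Q.] There are canonical kernels $k_n\to k$ in $L^2$, a vector $h$ of finitely many $L^2$ functions, and a bounded continuous $\varphi\ge0$, such that
\[
R_n-\varphi(X_n(h))e^{S_n(k_n)}\to0\quad\text{in probability.}
\]
We then write $R=\varphi(X(h))e^{S(k)}$.
\item[N.] $\E R_n=1$ for all $n$, and $\E R=1$.
\end{itemize}
The first lemma is the classical limit theorem for degenerate $U$-statistics \cite{DyM}.

\begin{lemma}\label{lem:law}
Assume Condition Q. If $f_n\to f$ in $L^2(0,1)$, then $(R_n,X_n(f_n))\dto(R,X(f))$. In particular, $\liminf\E R_n\ge\E R$.
\end{lemma}
\begin{proof}
Let $\mathbf e=(h,e_1,\dots,e_m)$ and define a continuous function $\Phi_m$ by
\[
\Phi_m(X_n(\mathbf e))=\varphi(X_n(h))\exp\Big(\frac12\sum_{l\le m}\tau_l(X_n(e_l)^2-1)\Big).
\]
We have $2S_n(e_l\otimes e_l)=X_n(e_l)^2-n^{-1}\sum_je_l(\omega_j)^2$. The law of large numbers and the bound on $\E S_n^2$ therefore give, for every $\delta>0$,
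\begin{equation}\label{approx}
\lim_{m\to\infty}\limsup_{n\to\infty}\Prob\big(|R_n-\Phi_m(X_n(\mathbf e))|>\delta\big)=0.
\end{equation}
Also $\Phi_m(X(\mathbf e))\to R$ in probability, and $X_n(f_n-f)\to0$ in $L^2$. The multivariate CLT gives the convergence, and Fatou's lemma gives the inequality.
\end{proof}

Now let $\nu_n$ be positive probability densities on $\R$ with quantile functions $q_n$. Let $P_n$ be a law on $\R^n$ with density $R_n$ relative to $\nu_n^{\otimes n}$. We regard $R_n$ as a function of $\omega$ through $x_j=q_n(\omega_j)$.

\begin{theorem}\label{thm:general}
Assume Conditions Q and N.
\begin{itemize}
\item[\rm(i)] The $R_n$ are uniformly integrable. Thus events of small $\nu_n^{\otimes n}$-probability have small $P_n$-probability, uniformly in $n$.
\item[\rm(ii)] If $f_n\to f$ in $L^2(0,1)$, the law of $X_n(f_n)$ under $P_n$ converges to the law of $X(f)$ under $R\,d\Prob$.
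\item[\rm(iii)] If $\nu_n(B_n)\to0$, then under $P_n$ the restriction of $\sum_j\delta_{x_j}$ to $B_n$ is at total variation distance $o(1)$ from the Poisson process on $B_n$ with intensity $n\nu_n$.
\end{itemize}
\end{theorem}
\begin{proof}
Nonnegative variables that converge in law, together with their means, are uniformly integrable. This and Lemma~\ref{lem:law} give (i) and (ii).

For (iii), let $B=q_n^{-1}(B_n)$ and $\mathcal F_n=\sigma(\omega_j\one_B(\omega_j):j\le n)$. Fix $\delta>0$. By \eqref{approx} and (i), there are $m$ and a truncation $\Phi$ of $\Phi_m$, bounded and continuous, such that
\[
\limsup_n\E|R_n-\Phi(X_n(\mathbf e))|\le\delta .
\]
Let $\omega_j'=\omega_j$ if $\omega_j\notin B$, and otherwise let $\omega'_j$ be a fresh uniform point of $B^c$. The vector $\omega'$ is independent of $\mathcal F_n$. Put $X_n'=n^{-1/2}\sum_j(\mathbf e(\omega_j')-\E\mathbf e(\omega_j'))$. Since $|B|\to0$,
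\[
\E|X_n(\mathbf e)-X_n'|^2\le\E|\mathbf e(\omega_1)-\mathbf e(\omega_1')|^2\to0 .
\]
Hence $\limsup\E|R_n-\Phi(X_n')|\le\delta$, and so $\limsup\E\big|\E[R_n|\mathcal F_n]-1\big|\le2\delta$. It follows that the laws of the restriction under $P_n$ and under $\nu_n^{\otimes n}$ are at distance $o(1)$. The latter is within $\nu_n(B_n)$ of the Poisson process, because the total variation distance between $\mathrm{Bin}(n,p)$ and $\mathrm{Poi}(np)$ is at most $p$ \cite{BH}.
\end{proof}

\section{The limiting density and the normalizing constant}
\subsection{The limiting density}
The facts in the next lemma are largely known \cite{AW,BBLS,NT18}. We include a proof that covers all $\alpha>-1$. Write $\ell(t)=\log\Gamma(1+t)$ and $m_\alpha=F_{\alpha+1}/F_\alpha$.

\begin{lemma}\label{lem:rho}
For $\alpha>-1$, $F_\alpha$ has no zero in $\{\Image z\ge0\}$, and $\rho_\alpha$ is an even probability density with variance $1+\alpha$. Locally uniformly in $\alpha$, we have $\rho_\alpha(x)\asymp(1+|x|)^{2\alpha}e^{-x^2/2}$. Moreover,
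\begin{gather}
m_\alpha(z)=\int\frac{\rho_\alpha(x)dx}{z-x}=\frac1{z-(1+\alpha)m_{\alpha+1}(z)}\qquad(\Image z>0),\label{m}\\
\log\rho_\alpha(x)=-\tfrac12x^2+2\alpha U_\alpha(x)-\log\sqrt{2\pi}-\ell(\alpha),\label{EL}\\
\alpha I_\alpha=\ell(\alpha)-\int_0^1\ell(t\alpha)dt.\label{I}
\end{gather}
\end{lemma}
\begin{proof}
The function $F_\alpha(z)$ is holomorphic in $(\alpha,z)$. Splitting the integral at $|t|=|z|/2$ gives
\begin{equation}\label{asy}
F_\alpha(z)=z^{-\alpha}(1+O(1/|z|))\qquad(z\to\infty,\ \Image z\ge0),
\end{equation}
locally uniformly in complex $\alpha$. Differentiation, integration by parts and a gamma integral give
\[
F_\alpha'=-\alpha F_{\alpha+1},\qquad F_\alpha=zF_{\alpha+1}-(1+\alpha)F_{\alpha+2},\qquad
F_\alpha(0)=\frac{e^{-i\pi\alpha/2}2^{-\alpha/2}\sqrt\pi}{\Gamma((1+\alpha)/2)}.
\]
On the real line, $w=\Image(F_\alpha\overline{F_{\alpha+1}})$ therefore satisfies $w'=-xw$. By the duplication formula, $w(x)=\sqrt{\pi/2}\,e^{-x^2/2}/\Gamma(1+\alpha)>0$. So $F_\alpha$ has no real zero. Since $F_0=1$, \eqref{asy} and the argument principle show that no zero appears in the upper half plane as $\alpha$ varies in $(-1,\infty)$. The two-sided bound follows. The density is even because $|F_\alpha(-x)|=|F_\alpha(x)|$.

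Now $\Image m_\alpha=-\pi\rho_\alpha$ on $\R$ and $m_\alpha(z)\sim1/z$. This gives the first equality in \eqref{m} and $\int\rho_\alpha=1$. The second equality is the recurrence, and expanding it at $i\infty$ gives the variance. Integrating $(\log F_\alpha)'=-\alpha m_\alpha$ from $i\infty$ gives $|F_\alpha|=e^{-\alpha U_\alpha}$ on $\R$, which is \eqref{EL}.

Replace $|F_\alpha|^2$ by $F_\alpha\overline{F_{\bar\alpha}}$. By \eqref{asy}, this extends $\rho_\alpha(x)$ holomorphically and without zeros to a complex neighbourhood of $(-1,\infty)$ not depending on $x$. Locally uniformly there,
\begin{equation}\label{holo}
|\rho_\alpha(x)|\le C(1+|x|)^Ce^{-x^2/2}.
\end{equation}
So we may differentiate \eqref{EL} in $\alpha$ and integrate against $\rho_\alpha$. The result is $0=2I_\alpha+\alpha\partial_\alpha I_\alpha-\ell'(\alpha)$, that is, $\partial_\alpha(\alpha^2I_\alpha)=\alpha\ell'(\alpha)$. This proves \eqref{I}.
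\end{proof}

Near the threshold $\rho_\alpha$ is close to a Cauchy density. Put
\[
s=\sqrt{\pi/2}\,\eps,\qquad c(x)=\frac s{\pi(x^2+s^2)},\qquad W(x)=e^{x^2/2}\rho_\alpha(x).
\]

\begin{lemma}\label{lem:Cauchy}
As $\eps=1+\alpha\to0$, uniformly in $x\in\R$,
\[
W(x)=c(x)e^{O(\eps\log(2+|x|))},\qquad(\log W)'(x)=-\frac{2x}{x^2+s^2}+O\Big(\frac\eps{|x+is|}\Big).
\]
In particular $\rho_\alpha\le Cc$.
\end{lemma}
\begin{proof}
We have $m_0(0)=-i\sqrt{\pi/2}$. By analyticity and \eqref{asy}, $m_\eps(x)=-i\sqrt{\pi/2}+O(\eps+|x|)$. Thus \eqref{m} gives $1/m_\alpha(x)=(x+is)(1+O(\eps))$. The claims follow from the identities
\[
W=\frac{|m_\alpha|^2e^{2\eps U_\eps}}{\sqrt{2\pi}\,\Gamma(\eps)},\qquad(\log W)'=2\alpha\Real m_\alpha,
\]
and from $|U_\eps(x)|\le C\log(2+|x|)$.
\end{proof}

\subsection{The normalizing constant}
Define
\[
T_n(y)=\beta\sum_{i<j}g_\alpha(y_i,y_j)-\beta\sum_j(U_\alpha(y_j)-I_\alpha).
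\]

\begin{lemma}\label{lem:A}
There is a constant $A_n$ such that
\begin{equation}\label{split}
p_n(y)=A_n^{-1}e^{T_n(y)}\prod_j\rho_\alpha(y_j).
\end{equation}
If $\alpha_n\to a>-1$, then $A_n\to A(a):=\Gamma(1+a)^{1/2}e^{\gamma a+aI_a}$. If $\alpha_n\to-1$, then
\begin{equation}\label{Acrit}
A_n\sim\sqrt{\frac n{2\pi}}\ \frac{\Gamma(\kappa)e^\kappa}{\kappa^\kappa}\ \frac{e^{-\gamma}}{2s}.
\end{equation}
\end{lemma}
\begin{proof}
Write $\log|x-y|$ in terms of $g_\alpha$ and use \eqref{EL}. This gives \eqref{split} with
\[
\log A_n=\log Z_n-n\big(\log\sqrt{2\pi}+\ell(\alpha)-\alpha I_\alpha\big)+\alpha I_\alpha .
\]
By \eqref{Mehta} and \eqref{I},
\[
\log A_n=\Sigma_n(\ell)-n\ell(\alpha/n)+\alpha I_\alpha,\qquad
\Sigma_n(b):=\sum_{j=1}^nb(j\alpha/n)-n\int_0^1b(t\alpha)dt.
\]
For a $C^2$ function $b$, the trapezoidal rule gives $\Sigma_n(b)=\frac12(b(\alpha)-b(0))+O(1/n)$. Also $-n\ell(\alpha/n)=\gamma\alpha+O(1/n)$. This proves the first limit.

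Let $\alpha\to-1$ and write $\ell(t)=\log\Gamma(2+t)-\log(1+t)$. The first part contributes $o(1)$ to $\Sigma_n$. For the second, put $\theta=|\alpha|/n$ and $\kappa'=\kappa/|\alpha|$, so that $1/\theta=n+\kappa'$. Its contribution is exactly
\[
-n\log\theta-\log\Gamma(1/\theta)+\log\Gamma(\kappa')-n-\kappa'\log(\kappa'\theta).
\]
By Stirling's formula for $\Gamma(1/\theta)$, this equals
\[
\tfrac12\log\frac n{2\pi}+\log\Gamma(\kappa')+\kappa'-\kappa'\log\kappa'+o(1).
\]
The derivative of $\log\Gamma(t)+t-t\log t$ is $O(1/t)$ on $(0,\infty)$, so $\kappa'$ may be replaced by $\kappa$. Finally, \eqref{I} and $\int_0^1\log\Gamma=\log\sqrt{2\pi}$ give $e^{\alpha I_\alpha}\sim1/(\eps\sqrt{2\pi})=1/(2s)$.
\end{proof}

\section{Global and local statistics}
\subsection{Away from the threshold}

\begin{lemma}\label{lem:det}
For every $\alpha>-1$, all eigenvalues of $K_\alpha$ are less than one, and
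\[
\dettwo(1-K_\alpha)=A(\alpha)^{-2}=\frac{e^{-2\gamma\alpha-2\alpha I_\alpha}}{\Gamma(1+\alpha)}.
\]
If $\alpha_n\to a>-1$, the G$\beta$E satisfies Conditions Q and N relative to $\nu_n=\rho_{\alpha_n}$. The limit is $R=e^{S(k)}/A(a)$, where $k$ is the kernel of $K_a$ in quantile coordinates.
\end{lemma}
\begin{proof}
Let $\alpha_n\to a$. The functions $\log|q_n(\omega)-q_n(\omega')|$ converge almost everywhere and are bounded in $L^3$, so they converge in $L^2$. Centring in both variables is an orthogonal projection. Hence $k_n=2\alpha_ng_{\alpha_n}(q_n(\cdot),q_n(\cdot))\to k$ in $L^2$. The first term of $T_n$ is $S_n(k_n)$, and the second has mean zero and variance $O(1/n)$. By Lemma~\ref{lem:A}, Condition Q holds with the stated $R$. Condition N will follow from the assertions on $K_\alpha$.

Suppose first that $\alpha_n\equiv\alpha$ with $|\alpha|$ small. We have
\[
\frac{|x-y|}{1+|y|}\le1+|x|,\qquad\frac{1+|y|}{|x-y|}\le1+\frac{1+|x|}{|x-y|}.
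\]
It follows that $U_\alpha(y)-\log(1+|y|)$ is bounded, and that
\[
e^{|g_\alpha(x,y)|/2}\le C(1+|x|)^C(1+|x-y|^{-1/2}),
\]
uniformly for $|\alpha|\le1/2$. So Lemma~\ref{lem:exp} applies to $g_\alpha$ with a uniform constant $b$. By the Cauchy--Schwarz and Jensen inequalities,
\[
\big(\E e^{2T_n}\big)^2\le\E e^{4S_n(k)}\ \bra{\rho_\alpha,e^{-8\alpha(U_\alpha-I_\alpha)}},
\]
which is bounded in $n$ when $|\alpha|$ is small. Therefore $\E e^{S(k)}=\lim\E e^{T_n}=A(\alpha)$. This is the determinant identity near $\alpha=0$.

The operator $K_\alpha$ is unitarily equivalent to the operator on $L^2(dx)$ with kernel
\[
2\alpha\sqrt{\rho_\alpha(x)}\,g_\alpha(x,y)\sqrt{\rho_\alpha(y)}.
\]
By \eqref{holo}, this kernel is locally a holomorphic function of $\alpha$ with values in $L^2(\R^2)$. The function $\dettwo$ is holomorphic on Hilbert--Schmidt operators \cite[Chapter~9]{Sim}. So both sides of the identity are real analytic on $(-1,\infty)$, and it holds throughout. In particular, $1$ is never an eigenvalue. The top of the spectrum is continuous in $\alpha$ and vanishes at $\alpha=0$, so it remains below $1$.
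\end{proof}

\begin{proof}[Proof of Theorem~\ref{CLT}{\rm(i)}]
By Lemma~\ref{lem:rho}, $\rho_{\alpha_n}\le C\rho_{a'}$ for large $n$. Approximating $f$ in $L^2(\rho_{a'})$ by continuous functions of compact support shows that $f\circ q_n$ converges in $L^2(0,1)$ to $f$ composed with the quantile function of $\rho_a$. Under $R\,d\Prob$ the process $X$ is centred Gaussian with covariance operator $(1-k)^{-1}$ on functions of mean zero. Theorem~\ref{thm:general}(ii) gives the CLT.

For the converse, let $\alpha_n\equiv a$. Every event $D$ satisfies $\rho_a^{\otimes n}(D)\le\Prob(R_n<\delta)+P_n(D)/\delta$, and $R>0$. So tightness under $P_n$ implies tightness under $\rho_a^{\otimes n}$. For independent identically distributed summands, tightness of the centred sums at scale $\sqrt n$ forces a finite variance.
\end{proof}

\subsection{Near the threshold}
In this subsection $\eps\to0$ and $\inf_n\kappa_n>0$. We omit the subscript $\alpha$ from $\rho$, $g$, $U$ and $I$. For $u\in\R$ and $r>0$ put
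\[
M(u,r)=\int W(y)e^{-(u+ry)^2/2}dy,\quad
\tilde\nu(y)=\frac{W(y)e^{-(u+ry)^2/2}}{M(u,r)},\quad
\nu(x)=\frac1r\tilde\nu\Big(\frac{x-u}r\Big).
\]
Call a deterministic sequence $(u,r)=(u_n,r_n)$, possibly indexed by a subsequence, \emph{typical} if $\sqrt n\,u$ and $\sqrt\kappa\log r$ are bounded. Then $r\asymp1$, $r-1=O(\kappa^{-1/2})$ and $u=O(\sqrt{\eps/\kappa})$.

\begin{lemma}\label{lem:nu}
Along a typical sequence the following hold.
\begin{itemize}
\item[\rm(i)] $n\log M(u,r)=-nu^2/2-\kappa(r-1)+o(1)$.
\item[\rm(ii)] $\tilde\nu\le Cc$, and $d=(\tilde\nu-\rho)/c$ satisfies $n\|d\|^2_{L^{3/2}(c)}\to0$.
\item[\rm(iii)] $\nu(x)\le Cc(x-u)(2+|x|)e^{-x^2/2}$ for all $x$. For $|x|>2|u|$,
\[
\Big|\frac{\nu(x)}{r\rho(x)}-1\Big|\le C\Big(\frac{|u|}{|x|}+\frac\eps{\sqrt\kappa}+\frac{\eps^2}{\sqrt\kappa\,(x^2+\eps^2)}\Big).
\]
\end{itemize}
\end{lemma}
\begin{proof}
(i) We have $M(0,1)=1$ and, exactly, $\partial_rM(0,1)=-\bra{\rho,y^2}=-\eps$. By Lemma~\ref{lem:Cauchy}, $y^2W(y)/\eps\to(2\pi)^{-1/2}$ for $y\neq0$, with a polynomial bound. Hence, locally uniformly in $r>0$,
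\[
\eps^{-1}\partial_r^2M(0,r)\to\frac1{\sqrt{2\pi}}\int(r^2y^2-1)e^{-r^2y^2/2}dy=0.
\]
Since $\eps(r-1)^2=O(1/n)$, we get $\log M(0,r)=-\eps(r-1)+o(1/n)$. As $W$ is even,
\[
e^{u^2/2}M(u,r)-M(0,r)=\int W(y)e^{-r^2y^2/2}(\cosh(ury)-1)dy=O(\eps u^2)=o(1/n).
\]
This proves (i). In particular $\log M=O(\eps/\sqrt\kappa)$.

(ii) For some $b>0$,
\[
|e^{-(u+ry)^2/2}-e^{-y^2/2}|\le C(u^2+|uy|+|r-1|y^2)e^{-2by^2}.
\]
So $|d(y)|\le C\kappa^{-1/2}(\eps+|y|)e^{-by^2}$, which gives $\tilde\nu\le Cc$. It also gives $\|d\|_{L^{3/2}(c)}\le C\kappa^{-1/2}\eps^{2/3}$, whence $n\|d\|_{L^{3/2}(c)}^2=O(\eps^{1/3})$.

(iii) The first bound follows from Lemma~\ref{lem:Cauchy}. For the second, write
\[
\log\frac{\nu(x)}{r\rho(x)}=-\log M+\log\frac{W((x-u)/r)}{W(x/r)}+\log\frac{W(x/r)}{r^2W(x)}.
\]
By Lemma~\ref{lem:Cauchy}, $y(\log W)'(y)=-2+2s^2/(y^2+s^2)+O(\eps)$. Thus the second term is $O(|u|/|x|)$, and the third is $O\big(|\log r|(\eps+\eps^2/(x^2+\eps^2))\big)$. All three terms are bounded, so we may exponentiate.
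\end{proof}

The next theorem is the main step. The limiting kernel will have the eigenvalue $1$ twice, corresponding to translations and dilations. We remove these two directions by prescribing the law of two quartiles, a form of the Faddeev--Popov device \cite{FP}.

\begin{theorem}\label{thm:mixture}
The G$\beta$E can be realized together with a random pair $(u,r)$ so that the following hold.
\begin{itemize}
\item[\rm(i)] The law of $(u,r)$ is at total variation distance $o(1)$ from the law of $(G/\sqrt n,Y_\kappa/\kappa)$.
\item[\rm(ii)] There are sets $D_n$ with $\Prob((u,r)\in D_n)\to1$ such that, along every typical sequence with values in $D_n$, the conditional law of $\lambda$ given $(u,r)$ satisfies Conditions Q and N relative to $\nu$.
\end{itemize}
\end{theorem}
\begin{proof}
\emph{Step 1: construction.} For $y\in\R^n$, let $y_-$ and $y_+$ be the order statistics of ranks $\lceil n/4\rceil$ and $\lceil3n/4\rceil$. Let $\Psi$ be the distribution function of $\rho$, and fix a continuous probability density $\varphi_0$ on $\R^2$ with compact support. Put
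\[
\eta=\sqrt n\big(\Psi(y_-)-\tfrac14,\ \Psi(y_+)-\tfrac34\big),\qquad
\chi(y)=n(y_+-y_-)\rho(y_-)\rho(y_+)\varphi_0(\eta).
\]
Fix $x$ with distinct coordinates and let $y_j=(x_j-u)/r$. The map $(u,r)\mapsto(y_-,y_+)$ is a bijection onto $\{y_-<y_+\}$, with Jacobian $(y_+-y_-)/r^2$. For large $n$ it follows that
\[
\iint\chi\big((x-u)/r\big)\,r^{-2}du\,dr=\int\varphi_0=1 .
\]
Therefore $p_n(u+ry)r^{n-2}\chi(y)$ is a probability density in $(u,r,y)$, under which $\lambda_j=u+ry_j$ is the G$\beta$E. By homogeneity and \eqref{split}, this density equals
\[
A_n^{-1}\chi(y)e^{T_n(y)}\,r^{\kappa-\eps-1}M(u,r)^n\prod_j\tilde\nu(y_j)=:R_n(u,r,y)\,\pi_n(u,r)\prod_j\tilde\nu(y_j),
\]
where
\[
\pi_n(u,r)=\sqrt{\frac n{2\pi}}\,e^{-nu^2/2}\,\frac{\kappa^\kappa}{\Gamma(\kappa)}r^{\kappa-1}e^{-\kappa r}
\]
is the density of $(G/\sqrt n,Y_\kappa/\kappa)$.

On the support of $\chi$, Lemma~\ref{lem:Cauchy} gives $y_\pm\sim\pm s$ and $\rho(y_\pm)\sim1/(2\pi s)$. So $\chi=(1+o(1))\,n\varphi_0(\eta)/(2\pi^2s)$. Combining this with \eqref{Acrit} and Lemma~\ref{lem:nu}(i), we find that along a typical sequence, uniformly in $y$,
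\begin{equation}\label{Rn}
R_n=(1+o(1))\frac{2e^\gamma}\pi\varphi_0(\eta)e^{T_n(y)}.
\end{equation}

\emph{Step 2: Condition Q.} Fix a typical sequence and let $y_j=\tilde q(\omega_j)$, where $\tilde q$ is the quantile function of $\tilde\nu$. By Lemma~\ref{lem:nu}(ii), $\|\tilde\nu-\rho\|_{L^1}=o(n^{-1/2})$. Bahadur's representation \cite{Bah} states that the uniform order statistics satisfy
\[
\sqrt n(\omega_{(\lceil np\rceil)}-p)+X_n(\one_{(0,p)})\to0\quad\text{in probability}.
\]
Hence $\eta-X_n(h)\to0$ in probability, where $h=-(\one_{(0,1/4)},\one_{(0,3/4)})$.

The norm of $\log(|x-y|/s)$ in $L^3(c\otimes c)$ is finite and independent of $s$. Since $\rho\le Cc$, the norms $\|g\|_{L^3(c\otimes c)}$ and $\|U-I\|_{L^3(c)}$ are bounded. Let $\tilde g$ be the logarithmic kernel centred with respect to $\tilde\nu$, and put $g_1(x)=\int g(x,y)\tilde\nu(y)dy$ and $g_0=\bra{\tilde\nu,g_1}$. Then
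\begin{equation}\label{Hoeffding}
\beta\sum_{i<j}g(y_i,y_j)=\beta\sum_{i<j}\tilde g(y_i,y_j)+\beta(n-1)\sum_j(g_1(y_j)-g_0)+\beta\binom n2g_0 .
\end{equation}
As $g$ is centred with respect to $\rho$, we may replace $\tilde\nu$ by $\tilde\nu-\rho$ in the definitions of $g_1$ and $g_0$. H\"older's inequality then gives
\[
\|g_1\|_{L^3(c)}\le C\|d\|_{L^{3/2}(c)},\qquad|g_0|\le C\|d\|_{L^{3/2}(c)}^2 .
\]
By Lemma~\ref{lem:nu}(ii), the last two terms of \eqref{Hoeffding} tend to zero in $L^2$. The term $\beta\sum_j(U(y_j)-I)$ has mean $O(\|d\|_{L^{3/2}(c)})$ and variance $O(1/n)$. Thus $T_n-S_n(k_n)\to0$ in probability, where $k_n=2\alpha\tilde g(\tilde q(\cdot),\tilde q(\cdot))$.

The density $s\tilde\nu(st)$ converges to the standard Cauchy density, so $\tilde q(\omega)/s\to-\cot\pi\omega$. The functions $\log(|\tilde q(\omega)-\tilde q(\omega')|/s)$ are bounded in $L^3$. They therefore converge in $L^2$ to
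\[
\log|\sin\pi(\omega-\omega')|-\log\sin\pi\omega-\log\sin\pi\omega' .
\]
After centring, we obtain
\[
k_n\to k(\omega,\omega')=-2\log|2\sin\pi(\omega-\omega')|=\sum_{l\ge1}\frac2l\cos2\pi l(\omega-\omega')\quad\text{in }L^2.
\]
By \eqref{Rn}, Condition Q holds with $R=(2e^\gamma/\pi)\varphi_0(X(h))e^{S(k)}$.

\emph{Step 3: the mean of $R$.} Let $a_l=X(\sqrt2\cos2\pi l\omega)$ and $b_l=X(\sqrt2\sin2\pi l\omega)$. These are independent standard Gaussians, and
\[
S(k)=\sum_{l\ge1}\frac{a_l^2+b_l^2-2}{2l},\qquad X(h)=-\frac1{\sqrt2\,\pi}(a_1+b_1,\ -a_1+b_1)+\zeta,
\]
where $\zeta$ depends only on the modes $l\ge2$. The term $l=1$ of $e^{S(k)}$ cancels the Gaussian density of $(a_1,b_1)$. The linear map in $X(h)$ has determinant $\pi^{-2}$. Integrating over $(a_1,b_1)$ first gives
\[
\E\big[\varphi_0(X(h))e^{S(k)}\big]=\frac{\pi^2}{2\pi e}\prod_{l\ge2}\frac{e^{-1/l}}{1-1/l}=\frac\pi{2e}\,e^{1-\gamma}.
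\]
Hence $\E R=1$.

\emph{Step 4: conclusion.} Let $\bar R_n(u,r)=\int R_n\,d\tilde\nu^{\otimes n}$. The marginal density of $(u,r)$ is $\bar R_n\pi_n$. By Lemma~\ref{lem:law}, $\liminf\bar R_n\ge1$ along every typical sequence. Under $\pi_n$ the pair $(\sqrt n\,u,\sqrt\kappa\log r)$ is tight, so $\int(1-\bar R_n)^+\pi_n\to0$. Since $\int\bar R_n\pi_n=1$, we get $\int|\bar R_n-1|\pi_n\to0$, which is (i). Take $D_n=\{|\bar R_n-1|\le\delta_n\}$, with $\delta_n\to0$ slowly enough. The conditional density is $R_n/\bar R_n$, and (ii) follows from Steps 2 and 3.
\end{proof}

Call the sequences in (ii) \emph{admissible}. By tightness, a function of $(n,u,r)$ that tends to zero along all admissible sequences tends to zero in probability. In the proofs below we may therefore fix an admissible sequence, apply Theorem~\ref{thm:general}, and then average over $(u,r)=(G/\sqrt n,Y_\kappa/\kappa)$.

\subsection{Global statistics near the threshold}

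\begin{proof}[Proof of Theorem~\ref{CLT}{\rm(ii)} and {\rm(iii)}]
Let $\kappa\to\infty$, and fix an admissible sequence, so that $r\to1$. Let $B_n=\{|x|>\eps^{1/4}\}$. By Lemma~\ref{lem:nu}(iii), $\nu(B_n)\to0$ and
\[
n\int_{B_n^c}f^2\nu\le Cn(u^4+\eps^{7/4})=o(\kappa).
\]
By Chebyshev's inequality and Theorem~\ref{thm:general}(i), the sum of $f(\lambda_j)$ over $B_n^c$ differs from $n\int_{B_n^c}f\nu$ by $o(\sqrt\kappa)$ in probability.

By Theorem~\ref{thm:general}(iii), the sum over $B_n$ may be replaced by an integral against a Poisson process of intensity $n\nu$. Dominated convergence gives $n\int_{B_n}f^2\nu=\kappa(\bra{\Lambda,f^2}+o(1))$ and $n\int_{B_n}f^4\nu=O(\kappa)$. Lyapunov's condition holds, so conditionally on $(u,r)$,
\[
n\kappa^{-1/2}\bra{L_n-\nu,f}\dto\Normal(0,\bra{\Lambda,f^2}).
\]

It remains to compare $\nu$ with $\rho$. The set $\{|x|\le2|u|\}$ contributes $O(nu^2)=O(1)$ to $n\int|f||\nu-r\rho|$. By Lemma~\ref{lem:nu}(iii), its complement contributes
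\[
O\big(n|u|\eps\log(1/\eps)+n\eps^2/\sqrt\kappa\big)=o(\sqrt\kappa).
\]
Since $\bra{\rho,f}/\eps\to\bra{\Lambda,f}$, we obtain
\[
n\kappa^{-1/2}\bra{\nu-\rho,f}=\sqrt\kappa\,(r-1)\bra{\Lambda,f}+o(1).
\]
Now $\sqrt\kappa(Y_\kappa/\kappa-1)\dto\Normal(0,1)$. Averaging the conditional characteristic functions proves (ii).

For (iii), \eqref{radial} shows that $\sum_j\lambda_j^2/2$ has a gamma law with shape $(1+(n-1)\eps)/2$. Along a subsequence this shape converges in $[1/2,\infty)$. The convergence of types theorem then excludes a Gaussian limit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Cox}{\rm(i)}]
Passing to subsequences, we may assume that $\kappa\to0$ or $\inf\kappa>0$. Let $B=\{|x|>\delta\}$, so that $n\rho(B)=O(\kappa)$. If $\kappa\to0$, then $\max|\lambda_j|\to0$ in probability by \eqref{radial}, and both restrictions are empty with probability tending to one.

Otherwise, fix an admissible sequence. As $\nu(B)\to0$, Theorem~\ref{thm:general}(iii) applies. The total variation distance between two Poisson processes is at most the $L^2$ distance between the square roots of their intensities. By Lemma~\ref{lem:nu}(iii),
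\[
n\int_B(\sqrt\nu-\sqrt{r\rho})^2\le C\kappa\,(u^2+\eps^2/\kappa)=O(\eps).
\]
Averaging over $(u,r)$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{window}]
Take first $V=x^2/2$, so that $v=1$ and $b_V=\sqrt{2\pi}$. Fix an admissible sequence along which $\sqrt n\,u$ and $r$ converge. By Theorem~\ref{thm:general}(i), the empirical measure of $(\lambda_j-u)/(rs)$ converges in probability to $\mathcal C_1$. In particular $n(\hat\lambda-u)\to0$ in probability. Since $nrs=\sqrt{\pi/2}\,\kappa r$, this identifies the first two components.

On $\{|x|>\delta\}$ the points converge to a Poisson process with intensity $\lim\kappa r\Lambda$, as in the preceding proof. Under $\nu^{\otimes n}$, for large $n$,
\[
\E\sum_{|\lambda_j|\le\delta}(\lambda_j-u)^2\le C\delta .
\]
Moreover, the number of points in $[-\delta,\delta]$ is $n$ minus a tight variable. By Theorem~\ref{thm:general}(i) and the triangle inequality in $\ell^2$, $\sum_{|\lambda_j|\le\delta}\lambda_j^2-nu^2$ tends to zero in probability as $n\to\infty$ and then $\delta\to0$. This identifies the third component. Averaging over $(u,r)$ proves the Gaussian case.

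The statement is covariant under dilations, so in general we may assume $V\ge x^2/2$. The function $w(x)=V(x)/x^2-1/2$, with $w(0)=(v-1)/2$, is continuous and nonnegative. Relative to the G$\beta$E, the new ensemble has density proportional to $\exp(-\sum_j\lambda_j^2w(\lambda_j))\le1$. Since $\max|\lambda_j|$ is tight, this weight converges jointly with the triple. The limit is therefore the one found above, reweighted by
\[
\exp\big(-(v-1)G^2/2-\bra{\Pi,V-x^2/2}\big).
\]
The first factor changes $G$ into $G/\sqrt v$. Given $Y_{\kappa_*}=t$, the second changes the intensity of $\Pi$ into $t\,e^{-V}dx/(\sqrt{2\pi}x^2)$, and its conditional mean is $\exp(-t(b_V/\sqrt{2\pi}-1))$. So it changes $Y_{\kappa_*}$ into $\sqrt{2\pi}\,Y_{\kappa_*}/b_V$. This is the stated limit.
\end{proof}

\subsection{Bulk statistics}

\begin{proof}[Proof of Theorems~\ref{Poisson} and~\ref{Cox}{\rm(ii)}]
By passing to subsequences, assume that $\alpha_n\to a\in[-1,\infty)$ and that $\kappa$ and $\kappa/\sqrt n$ converge in $[0,\infty]$. Fix a bounded interval $J$, and let $B_n=E+J/(n\rho_\alpha(E))$.

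\emph{The case $a>-1$.} Both conditions of Theorem~\ref{Poisson} hold. We have $\rho_\alpha(B_n)\to0$, and $\rho_\alpha(x)/\rho_\alpha(E)\to1$ uniformly on $B_n$. Lemma~\ref{lem:det} and Theorem~\ref{thm:general}(iii) give Poisson convergence in total variation on $J$.

\emph{The case $a=-1$, $E\ne0$.} Here $n\rho_\alpha(E)\asymp\kappa$. If $\kappa\to\infty$, then $B_n$ shrinks to $E$, and $\rho_\alpha(x)/\rho_\alpha(E)\to1$ uniformly on $B_n$ by Lemma~\ref{lem:Cauchy}. Also $Y_\kappa/\kappa\to1$ in probability. Theorem~\ref{Cox}(i) gives Poisson convergence in total variation. If $\kappa$ is bounded, then $\max|\lambda_j|$ is tight by \eqref{radial}. A fixed large interval then contains all $n$ points of $\xi_n$ with probability at least $1/2$, so $\xi_n$ does not converge.

\emph{The case $a=-1$, $E=0$.} Now $\rho_\alpha(0)\sim1/(\pi s)$ and $|B_n|=O(\eps/n)$. Let $t=\lim\kappa/\sqrt n$. By \eqref{radial}, each $\lambda_j$ has a density bounded by $\sqrt n$. Hence $\E\xi_n(J)=O(\kappa/\sqrt n)$, and the limit is empty if $t=0$.

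If $t\in(0,\infty]$, fix an admissible sequence, so that $r\to1$. By Lemma~\ref{lem:Cauchy}, $\nu\le C/\eps$, and $|(\log\nu)'|\le C/\eps$ on $B_n$. Thus $\nu(B_n)=O(1/n)$ and, uniformly on $B_n$,
\[
\frac{\nu(x)}{\rho_\alpha(0)}=(1+o(1))\frac{s^2}{s^2+u^2}=\Big(1+\frac{2nu^2}{\pi t^2}\Big)^{-1}+o(1).
\]
By Theorem~\ref{thm:general}(iii), the conditional law of $\xi_n$ on $J$ is within $o(1)$ in total variation of the Poisson law with this constant intensity. Average over $nu^2=G^2$. For $t=\infty$ we get the Poisson process of intensity one. For $t<\infty$ we get the Cox process of Theorem~\ref{Cox}(ii), whose intensity is almost surely less than one.
\end{proof}

\appendix
\section{Exponential moments of canonical statistics}
The following bound is used only for small $|\alpha|$, in Lemma~\ref{lem:det}. An estimate of the same kind, also based on decoupling, appears in \cite{DGR}.

\begin{lemma}\label{lem:exp}
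Let $y_1,y_2,\dots$ be independent with law $\rho$. Let $g$ be a symmetric kernel such that, for some $b>0$ and all $y$,
\[
\int g(x,y)\rho(dx)=0,\qquad\int e^{|g(x,y)|/b}\rho(dx)\le2 .
\]
There is $t_0=t_0(b)>0$ such that $\sup_n\E\exp\big(\frac tn\sum_{i<j\le n}g(y_i,y_j)\big)<\infty$ for $|t|\le t_0$.
\end{lemma}
\begin{proof}
By scaling, take $b=1$. A uniformly random subset $J\subset\{1,\dots,n\}$ separates each pair with probability $1/2$. By Jensen's inequality it suffices to bound, uniformly in $J$,
\[
\E\exp\Big(2t\sum_{i\in J}H(y_i)\Big),\qquad H(x)=\frac1n\sum_{j\notin J}g(x,y_j).
\]
We have $\bra{\rho,H}=0$ and, by convexity, $\bra{\rho,e^{|H|}}\le2$. For $|t|\le1/4$, the Cauchy--Schwarz inequality gives
\[
\bra{\rho,e^{2tH}}\le1+2t^2\bra{\rho,H^2e^{|H|/2}}\le\exp\big(3t^2\|H\|_{L^4(\rho)}^2\big).
\]
Conditioning on $(y_j)_{j\notin J}$, the expectation is therefore at most $\E e^{3t^2N^2}$, where $N=\sqrt n\|H\|_{L^4(\rho)}$. Since $\sup_y\|g(\cdot,y)\|_{L^4(\rho)}\le C$, we have $\E N^4\le C$, and changing one $y_j$ changes $N$ by at most $C/\sqrt n$. The bounded differences inequality shows that $N$ is sub-Gaussian, uniformly in $n$ and $J$. This proves the lemma.
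\end{proof}

\end{document}
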